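# Zonotopes Containing the Ball: A Near-Optimal Power Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a zonotope in $\mathbb R^n$ that contains the unit ball and whose mean width, or volume, exceeds that of the ball by a factor of at most $1+\varepsilon$. We ask how many segments it must have as $\varepsilon\to0$. The known lower bounds have an exponent below $1$ in $1/\varepsilon$, and the known upper bound has exponent $2-6/(n+2)$. We show that the exponent is
$$2-\frac{3\log_2 n}{n}+O\Big(\frac1n\Big).$$
In particular, the optimal rate for Hausdorff approximation is not optimal for this one-sided problem in any large dimension. It is not optimal for $n=3$ either, where we place the exponent between $2/3$ and $7/10$. The same two exponents bound the number of hidden states needed to simulate projective measurements on a two-qubit Werner state near its steering threshold.

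## I. Introduction

A zonotope is a Minkowski sum of finitely many segments. Betke and McMullen [1] asked how well a sum of $N$ segments can approximate the Euclidean ball in $\mathbb R^n$. In the Hausdorff distance the answer is known: error $\varepsilon$ requires $\Theta(\varepsilon^{-2+6/(n+2)})$ segments. The lower bound is due to Bourgain, Lindenstrauss and Milman [2]. The upper bound was developed by Bourgain and Lindenstrauss [3], Matoušek [4] and Siegel [5].

The corresponding isoperimetric problem is one-sided. The zonotope must contain the ball, and its excess is measured by mean width or by another intrinsic volume. Joós and Lángi [6] studied this problem. They gave a lower bound of order $\varepsilon^{-1/2}$ on the number of segments, and an upper bound inherited from Hausdorff approximation.

The case $n=3$ also arises in quantum information. Bowles et al. [7] asked how much shared randomness is needed to simulate an entangled state that has a local model. For the two-qubit Werner state, Zhang, Zhang and Chitambar [8] reduced the steering version of this question to the inradius of a zonotope. They proved a lower bound of order $\varepsilon^{-2/5}$. Their upper bound again comes from Hausdorff approximation, which gives the exponent $4/5$.

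Our main contribution is to determine the one-sided exponent up to $O(1/n)$. It tends to $2$, and its distance from $2$ is of order $(\log n)/n$, not $1/n$. The construction and the converse lead to the same recursion over about $\log_2 n$ scales. As a second contribution, we improve both bounds for $n=3$. We do not determine the exact exponent in any fixed dimension.

Several ingredients are classical. Randomizing independently in small cells is the idea of [3]. That lattices have small $L^1$ discrepancy against flat boundaries is known from [9], [10]. The converse uses the Halász–Montgomery form of the Cauchy–Schwarz inequality and the Fourier method of discrepancy theory; see [11].

Section II defines the problem, and Section III restates it for measures. Section IV gives the construction, which is analyzed in Section V. Section VI proves the converse. Section VII treats $n=3$ and Werner states. The Appendix proves the lattice estimates.

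## II. Setting

Fix $n\ge3$. Let $B$ be the unit ball of $\mathbb R^n$, and let $\sigma$ be the uniform probability measure on the unit sphere $S$. The zonotope $Z=\sum_{i=1}^N[-z_i,z_i]$ has support function $h_Z(u)=\sum_i|\langle z_i,u\rangle|$. Define
$$N_n(\varepsilon)=\min\Big\{N:\ \text{some sum } Z \text{ of } N \text{ segments has } Z\supseteq B,\ \int h_Z\,d\sigma\le1+\varepsilon\Big\}.$$
The segments may have different lengths. Theorems 4 and 8 will show that, for all $n$ larger than an absolute constant,
$$c_n\,\varepsilon^{-2+\frac{3\log_2(n+2)}{n+1}}\ \le\ N_n(\varepsilon)\ \le\ C_n\,\varepsilon^{-2+\frac{3\log_2n-13}{n}}. \tag{1}$$
Equivalently, the least mean-width excess with $N$ segments is $N^{-1/2-(3\log_2n)/(4n)+O(1/n)}$.

The choice of mean width is immaterial. Suppose $Z\supseteq B$ and $\int h_Z\,d\sigma=1+\varepsilon$. Monotonicity of mixed volumes and the Alexandrov–Fenchel inequality give
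$$1+\varepsilon\le V_i(Z)/V_i(B)\le(1+\varepsilon)^i,\qquad 1\le i\le n .$$
Hence our bounds hold for every intrinsic volume $V_i$, including volume.

## III. Measure Representation

### A. Notation

Throughout, $\varepsilon$ is sufficiently small in terms of $n$, and $L=\ln(1/\varepsilon)$. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $n$, except in asymptotic statements as $n\to\infty$. A quantity is *negligible*, written $\mathrm{negl}$, if it is $O_A(\varepsilon^A)$ for every $A$.

We write $\gamma_v$ for the centered Gaussian measure with covariance $v^2I$, and also for its density. We put $\gamma=\gamma_1$, and $\gamma_0$ is the unit mass at $0$. The notation $y+r\nu$ means the image of the measure $\nu$ under $z\mapsto y+rz$.

We use Hoeffding's inequality in the following form. If the $X_y$ are independent and centered, with $|X_y|\le A$, then
$$\Big|\sum_y a_yX_y\Big|\le LA\Big(\sum_y a_y^2\Big)^{1/2} \tag{2}$$
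except with probability $2e^{-L^2/2}$, which is negligible.

### B. Restatement of the problem

For a signed measure $\nu$ on $\mathbb R^n$ with finite first moment, let
$$h[\nu](u)=\int|\langle z,u\rangle|\,d\nu(z).$$
If $\nu$ is positive and has $N$ atoms, this is the support function of a sum of $N$ segments. If $\nu$ is rotation invariant, it is constant on $S$.

We use one external approximation theorem, stated here after projecting radially to the sphere.

**Theorem 1** ([5, Theorem 1]). *For every positive measure $\nu$ and every $N\ge1$, there is a positive measure $\nu'$ with at most $N$ atoms such that*
$$\sup_S|h[\nu]-h[\nu']|\lesssim N^{-\frac12-\frac3{2(n-1)}}\int|z|\,d\nu .$$

Fix an $\varepsilon$-net $\mathcal U$ of $S$ with $O(\varepsilon^{-n})$ points, avoiding the coordinate axes.

**Lemma 2.** *Let $\nu$ be a positive measure with $N$ atoms and first moment $O(1)$. Let $P$ be an $O(1)$-Lipschitz function on $S$ with $\int P\,d\sigma\lesssim\varepsilon L^2$. Suppose that, for some constant $c\asymp1$,*
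$$|h[\nu](u)-c-P(u)|\le P(u)+O(\varepsilon L^2)\qquad(u\in\mathcal U).$$
*Then $N_n(C\varepsilon L^2)\le N$ for some $C=C(n)$.*

*Proof.* By the Lipschitz bounds, the inequality holds on all of $S$. So $\min_S h[\nu]\ge c-O(\varepsilon L^2)$ and $\int h[\nu]\,d\sigma\le c+O(\varepsilon L^2)$. Divide $\nu$ by $\min_S h[\nu]$. ∎

## IV. The Construction

### A. Discretizing one Gaussian

In this subsection the dimension is $p\in\{2,n\}$. For $m\ge L$ and $\tau\in[0,1)^p$, let $\lambda_{m,\tau}$ put mass $m^{-p}\gamma(z)$ at each $z\in(\mathbb Z^p+\tau)/m$. For a unit vector $u$, a real $b$ and $0\le\rho\le1$, define
$$\Phi_{m,\rho}(\tau,u,b)=\int|b+\langle z,u\rangle|\;d\big((\lambda_{m,\tau}-\gamma)*\gamma_\rho\big)(z),$$
$$\Psi_{m,\rho}(u)=\frac1\pi\int_{|t|\ge1}\ \sum_{k\in\mathbb Z^p\setminus\{0\}}e^{-|tu-2\pi mk|^2/2}\,e^{-\rho^2t^2/2}\,\frac{dt}{t^2}.$$

The next lemma is proved in the Appendix. Parts (b) and (c) say that the error of the unshifted lattice bounds the error of every shifted one.

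**Lemma 3.** *The following hold uniformly in all parameters.*

*(a) The average of $\lambda_{m,\tau}$ over $\tau$ is $\gamma$. Each $\lambda_{m,\tau}$ has mass $1+\mathrm{negl}$, first moment $O(1)$, and atoms of mass at most $m^{-p}$. It has $O((Lm)^p)$ atoms of norm at most $L$. The other atoms have negligible total mass and first moment.*

*(b) If $|b|\le L$, then $|\Phi_{m,\rho}(\tau,u,b)|\le\Psi_{m,\rho}(u)+\mathrm{negl}$. If $|b|>L$, then $|\Phi_{m,\rho}(\tau,u,b)|\le|b|\cdot\mathrm{negl}$.*

*(c) $\Phi_{m,\rho}(0,u,0)=-\Psi_{m,\rho}(u)+\mathrm{negl}$.*

*(d) We have $\Psi_{m,\rho}\lesssim1$, and the mean of $\Psi_{m,\rho}$ over the sphere is $O(m^{-p-1})$. If $m\rho\ge L$, then $\Psi_{m,\rho}$ is negligible.*

*(e) If $\rho>0$, then $\lambda_{m,\tau}*\gamma_\rho\lesssim(1+(m\rho)^{-p})\,\gamma_2$ pointwise.*

*(f) If $p=2$, then*
$$\Psi_{m,0}(u)\lesssim m^{-3}+\sum_{0<|k|\le m}(m|k|)^{-2}\,\mathbf 1\{\operatorname{dist}(k,\mathbb Ru)\le L/m\}+\mathrm{negl}.$$

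### B. The multiscale construction

Let $n$ be large, and set
$$\theta=\frac{2\log_2n}n,\qquad \beta=\frac{3(1-\theta)}n,\qquad \kappa=2(1+\beta+\theta),\qquad f_j=2-\beta(j-2)-\kappa2^{-j}.$$
Then $f_1=1-\theta$, and
$$f_{j+1}-f_j=1-\frac{f_j}2-\frac{\beta j}2=\kappa2^{-j-1}-\beta. \tag{3}$$
Let $J$ be the first index $j\ge1$ for which (3) is nonpositive. For large $n$ we have $2n/3\le\kappa/\beta\le n$. Therefore
$$\log_2n-2\le J\le\log_2n,\qquad f_J\le2-\beta(\log_2n-4)<2-\frac{3\log_2n-13}n. \tag{4}$$

For $1\le j\le J$, put
$$\delta=\varepsilon^{(1-\theta)/n},\qquad M_j=\varepsilon^{-f_j},\qquad E_j=M_j^{-1/2}\delta^{3j/2},\qquad r_j^2=\sum_{l=j}^J\delta^{2l},\qquad \rho_j=\frac{r_{j+1}}{\delta^j},$$
where $r_{J+1}=0$. Thus $\delta^j\le r_j\le2\delta^j$, and $\delta\le\rho_j\le2\delta$ for $j<J$. The lattice parameters are
$$m_0=L/\delta,\qquad m_j=(M_{j+1}/M_j)^{1/n}\quad(1\le j<J),\qquad m_J=L.$$
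All of them are at least $L$. By (3),
$$E_j=\varepsilon\,m_j^n\quad(1\le j<J),\qquad E_J\le\varepsilon. \tag{5}$$

The construction has three steps.

1. Start with $\nu_1=\lambda_{m_0,0}$. For $j=1,\dots,J$, obtain $\nu_{j+1}$ from $\nu_j$ by replacing each atom $y$, of mass $a_y$, with the measure $a_y\,(y+\delta^j\lambda_{m_j,\tau_y})$. The shifts $\tau_y$ are independent and uniform. Atoms are labelled by their histories and are never merged.

2. With $\eta=\delta^{3J/2}$, form the correction
$$R=\eta\,\gamma_2+\sum_{j=1}^{J-1}L^2E_j\,(\gamma-\lambda_{m_j,0})*\gamma_{\rho_j}. \tag{6}$$
Claim 7 shows that $R$ is positive. Replace it by $\lceil M_J\rceil$ atoms, using Theorem 1.

3. Discard every atom of $\nu_{J+1}$ whose history contains a point of some $\lambda_{m_j,\tau}$ of norm larger than $L$. Let $\nu$ consist of the remaining atoms together with the atoms from Step 2.

**Theorem 4.** *There is an absolute constant $n_0$ such that, for $n\ge n_0$,*
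$$N_n(\varepsilon)\lesssim\varepsilon^{-2+(3\log_2n-13)/n}.$$

## V. Proof of Theorem 4

### A. Informal Explanation

Suppose a Gaussian has been written as a mixture of $M$ small Gaussians, each of radius $r$ and mass $1/M$. About $Mr$ of them meet a given hyperplane. Discretizing each one independently therefore produces an error of about $E=M^{-1/2}r^{3/2}$.

Now use randomly shifted copies of *the same* lattice, with $m^n$ points each. The error is then concentrated near the directions of short dual vectors, and its mean is only $Em^{-n-1}$. We can remove its negative part by adding a positive function that dominates it. That function comes from (6), which subtracts mass from a small reserve $\eta\gamma_2$. To keep (6) positive, the new atoms must again be spread into Gaussians, of radius about $r\varepsilon^{1/n}$.

Taking $m^n=E/\varepsilon$ gives the recursion
$$M\mapsto M^{1/2}r^{3/2}/\varepsilon,\qquad r\mapsto r\varepsilon^{1/n}.$$
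We can stop once $E\le\varepsilon$, which takes about $\log_2n$ steps. At that point $M\approx r^3/\varepsilon^2$ and $r\approx\varepsilon^{(\log_2n)/n}$.

### B. Formal Proof

Let $\bar\nu_j=\nu_j*\gamma_{r_j}$, so that $\bar\nu_{J+1}=\nu_{J+1}$. By Lemma 3(a), each $\nu_j$ has mass at most $2$ and first moment $O(1)$. For $j\le J$, its atoms have mass at most $1/M_j$.

We have $\gamma_{r_j}=\gamma_{\delta^j}*\gamma_{r_{j+1}}$. So, given $\nu_j$, the conditional expectation of $\bar\nu_{j+1}$ is $\bar\nu_j$.

**Claim 5.** *Except with negligible probability, for all $u\in\mathcal U$ and $j\le J$,*
$$\nu_j\{y:|\langle y,u\rangle|\le L\delta^j\}\lesssim L\delta^j .$$

*Proof.* Let $A=\{z:|\langle z,u\rangle|\le2L\delta^j\}$. The quantity to be bounded is at most $2\bar\nu_j(A)$. Since $m_0r_1\ge L$, Lemma 3(e) gives $\bar\nu_1(A)\lesssim L\delta^j$.

Given $\nu_l$, the difference $\bar\nu_{l+1}(A)-\bar\nu_l(A)$ has the form $\sum_ya_yX_y$, with the $X_y$ independent, centered and bounded by $3$. Also $\sum_y a_y^2\le2/M_l$. By (2), each difference with $l<j$ is $O(LM_1^{-1/2})$. Finally, $M_1^{-1/2}=\delta^{n/2}\le\delta^j$, since $J\le n/2$. A union bound finishes the proof. ∎

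**Claim 6.** *Except with negligible probability, for all $u\in\mathcal U$ and $j\le J$,*
$$\big|h[\bar\nu_{j+1}](u)-h[\bar\nu_j](u)\big|\le L^2E_j\,\Psi_{m_j,\rho_j}(u)+\mathrm{negl}.$$

*Proof.* Condition on a value of $\nu_j$ for which the bound of Claim 5 holds. The difference equals
$$\delta^j\sum_ya_y\,\Phi_{m_j,\rho_j}\big(\tau_y,u,\langle y,u\rangle/\delta^j\big).$$
By Lemma 3(b), the terms with $|\langle y,u\rangle|>L\delta^j$ have a negligible sum.

For the remaining terms, $\sum a_y^2\lesssim L\delta^j/M_j$. Their factors $\Phi$ are independent, centered, and bounded by $\Psi_{m_j,\rho_j}(u)+\mathrm{negl}$. By (2), their contribution is at most
$$O(L^{3/2})\,E_j\big(\Psi_{m_j,\rho_j}(u)+\mathrm{negl}\big).$$
Take a union bound over $u$ and $j$. ∎

**Claim 7.** *The measure $R$ is positive, and its first moment is $O(\eta)$.*

*Proof.* By (4), $\eta=\varepsilon^{\beta J/2}\ge\varepsilon^{3\theta/4}$. For large $n$, we also have $E_j\le M_1^{-1/2}\le\varepsilon^\theta$.

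By Lemma 3(e) and (5), the measure subtracted in the $j$th term of (6) is at most $\gamma_2$ times
$$O(L^2)\,E_j\big(1+(m_j\delta)^{-n}\big)=O(L^2)\,(E_j+\varepsilon\delta^{-n})=O(L^2\varepsilon^\theta)=o(\eta).$$
This proves positivity. The moment bound follows from $L^2E_j=o(\eta)$. ∎

*Proof of Theorem 4.* Fix an outcome for which Claim 6 holds, and define
$$P(u)=-\sum_{j<J}L^2E_j\,\Phi_{m_j,\rho_j}(0,u,0).$$
This function is $O(1)$-Lipschitz, and $h[R]=\eta h[\gamma_2]+P$. By Lemma 3(c),
$$P=\sum_{j<J}L^2E_j\Psi_{m_j,\rho_j}+\mathrm{negl}.$$
Lemma 3(d) and (5) then give $\int P\,d\sigma\lesssim\varepsilon L^2$.

We collect the errors.

- Since $m_0r_1\ge L$, Lemma 3(c),(d) gives $h[\bar\nu_1]=h[\gamma*\gamma_{r_1}]+\mathrm{negl}$.
- On $\mathcal U$, the increments in Claim 6 with $j<J$ add up to at most $P+\mathrm{negl}$ in absolute value.
- The increment with $j=J$ is $O(\varepsilon L^2)$, because $E_J\le\varepsilon$ and $\Psi\lesssim1$.
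- The discretization of $R$ costs $O(\eta M_J^{-1/2})=O(E_J)=O(\varepsilon)$.
- The truncation in Step 3 costs a negligible amount, by Lemma 3(a).

So Lemma 2 applies to $\nu$, with $c=h[\gamma*\gamma_{r_1}]+\eta h[\gamma_2]$. The number of atoms is at most
$$\lceil M_J\rceil+\prod_{j=0}^JO\big((Lm_j)^n\big)=M_JL^{O(1)}.$$
Hence $N_n(C\varepsilon L^2)\le\varepsilon^{-f_J}L^{O(1)}$. The strict inequality in (4) absorbs the logarithms. ∎

## VI. The Converse

We now show that the distribution of directions in any admissible zonotope must obey essentially the same recursion.

**Theorem 8.** *For every $n\ge3$,*
$$N_n(\varepsilon)\gtrsim\varepsilon^{-2+3\log_2(n+2)/(n+1)}\qquad\text{and}\qquad N_n(\varepsilon)\gtrsim\varepsilon^{-(n-1)/n}.$$

The second bound is the stronger one in small dimensions.

Let $Z\supseteq B$ be a sum of $N$ segments with $\int h_Z\,d\sigma\le1+\varepsilon$. Write $h_Z=W h[\mu]$, where $\mu$ is a probability measure with masses $p_1,\dots,p_N$ at unit vectors $x_1,\dots,x_N$. Averaging over $S$ shows that $W\asymp1$. The function
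$$H(\xi)=h_Z(\xi)-|\xi|$$
is nonnegative, $1$-homogeneous and $O(1)$-Lipschitz, and $\int H\,d\sigma\le\varepsilon$.

Put $w=\varepsilon^{1/(n+1)}$. We identify antipodal unit vectors and use the metric $d(x,y)=\operatorname{dist}(x,\mathbb Ry)$. Its closed balls $D(x,t)$ have $\sigma$-measure $\asymp t^{n-1}$ for $t\le1$.

Choose a smooth radial function $\varphi\ge0$ that is positive exactly on $\{|\zeta|<1/2\}$. Set
$$G=\varphi*\varphi,\qquad g(\xi)=\int G(\zeta)e^{i\langle\zeta,\xi\rangle}\,d\zeta,\qquad K(\zeta)=\int g(\xi)H(\xi)e^{-i\langle\zeta,\xi\rangle}\,d\xi .$$
Here $g$ is a nonnegative radial Schwartz function. Hence $K$ is real and positive definite, with $|K|\le K(0)\lesssim\varepsilon$.

**Claim 9.** *For all $\zeta$,*
$$K(\zeta)\le C\,(w^{-1}+|\zeta|)^{-n-1}. \tag{7}$$
*For every unit vector $x$, every $r\le1/2$ and every $t\in[1/r,2/r]$,*
$$K(tx)\le-c\,r^2\big(\mu(D(x,r/8))-Cr^{n-1}\big). \tag{8}$$

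*Proof.* We use the identity
$$|y|=\frac1\pi\int_{\mathbb R}\frac{1-\cos ty}{t^2}\,dt. \tag{9}$$
The function $G$ is supported in the unit ball. So for $|\zeta|\ge2$, the Fourier transform of $g(\xi)|\langle x,\xi\rangle|$ at $\zeta$ equals $-b(\zeta,x)$, where
$$b(\zeta,x)=\frac{(2\pi)^n}{\pi}\int G(\zeta-tx)\,\frac{dt}{t^2}.$$
This function satisfies $0\le b\lesssim|\zeta|^{-2}$. It vanishes when $\operatorname{dist}(\zeta,\mathbb Rx)>1$, and it is $\gtrsim|\zeta|^{-2}$ when $\operatorname{dist}(\zeta,\mathbb Rx)\le1/4$.

Since $|\xi|$ is a constant multiple of $h[\sigma](\xi)$, we obtain, for $|\zeta|\ge2$,
$$K(\zeta)=A(\zeta)-W\sum_ip_i\,b(\zeta,x_i),\qquad 0\le A(\zeta)\lesssim|\zeta|^{-n-1}. \tag{10}$$
Together with $K\lesssim w^{n+1}$, this gives (7). If $x_i\in D(x,r/8)$, then $\operatorname{dist}(tx,\mathbb Rx_i)\le1/4$. This gives (8). ∎

**Claim 10.** *Let $0<\Delta\le1$, and let $X$ be a $\Delta$-separated set of directions. Then*
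$$\sum_{x\in X}\mu\big(D(x,w\Delta/8)\big)^2\lesssim w^{2n-2}\Delta^{-3}.$$

*Proof.* Put $r=w\Delta$ and $I=[1/r,2/r]$. Let $a_x=\big(\mu(D(x,r/8))-Cr^{n-1}\big)_+$, with $C$ as in (8). Apply Cauchy–Schwarz in $L^2(gH\,d\xi)$ to the functions $1$ and $\sum_xa_x\int_Ie^{it\langle x,\xi\rangle}dt$. This gives
$$\Big(\sum_xa_x\int_IK(tx)\,dt\Big)^2\le K(0)\sum_{x,x'}a_xa_{x'}\int_I\!\int_IK(tx-t'x')\,dt\,dt'. \tag{11}$$
By (8), the left side is $\gtrsim r^2\big(\sum_xa_x^2\big)^2$.

For $t,t'\in I$, we have $|tx-t'x'|\ge\max\{|t-t'|,\ d(x,x')/r\}$. So (7) bounds each double integral from above by a constant times
$$r^{-1}\big(w^{-1}+d(x,x')/r\big)^{-n}=r^{-1}w^n\big(1+d(x,x')/\Delta\big)^{-n}.$$
The set $X$ is $\Delta$-separated in a space of dimension $n-1$. Hence $\sum_{x'}(1+d(x,x')/\Delta)^{-n}\lesssim1$ for each $x$.

Using $2a_xa_{x'}\le a_x^2+a_{x'}^2$, the right side of (11) is therefore $\lesssim w^{2n+1}r^{-1}\sum_xa_x^2$. It follows that
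$$\sum_xa_x^2\lesssim w^{2n+1}r^{-3}=w^{2n-2}\Delta^{-3}.$$
Restoring the subtracted terms costs $O(|X|\,r^{2n-2})=O(w^{2n-2}\Delta^{n-1})$, which is of no larger order. ∎

*Proof of Theorem 8.* Define the entropy at scale $t$ by
$$e(t)=-\int\ln\mu(D(x,t))\,d\mu(x).$$
Since $\mu(D(x_i,t))\ge p_i$, we have $0\le e(t)\le\ln N$.

Partition the directions into cells $Q$ of diameter at most $\Delta$. Color the cells with $O(1)$ colors, so that distinct cells of the same color are $\Delta$-separated. The Voronoi cells of a maximal $\Delta/2$-separated set admit such a coloring.

For $x\in Q$, we have $\mu(D(x,\Delta))\ge\mu(Q)$. Applying Claim 10 once for each color gives
$$\int\frac{\mu(D(x,w\Delta/8))^2}{\mu(D(x,\Delta))}\,d\mu(x)\le\sum_Q\ \max_{x_i\in Q}\mu(D(x_i,w\Delta/8))^2\lesssim w^{2n-2}\Delta^{-3}.$$
Take $\Delta=(w/8)^j$, and write $e_j=e((w/8)^j)$ and $\ell=\ln(1/w)$. By Jensen's inequality,
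$$2e_{j+1}-e_j\ge(2n-2-3j)\,\ell-O_j(1).$$
Induction from $e_0\ge0$ yields
$$e_j\ge\big(2n+4-3j-2^{1-j}(n+2)\big)\ell-O_j(1).$$
Choose $j=\log_2(n+2)-x$ to be an integer, with $0\le x<1$. Since $2^{1+x}\le2+3x$,
$$\ln N\ge\big(2n+2-3\log_2(n+2)\big)\ell-O(1).$$
As $\ell=L/(n+1)$, this is the first bound.

For the second bound, convexity of $h_Z$ gives $\nabla^2H\ge-(n-1)/|\xi|$ as distributions, where $\nabla^2$ is the Laplacian. Integrating by parts, and using $0\le H\lesssim|\xi|$,
$$\int|\nabla(gH)|^2=\int H^2|\nabla g|^2-\int g^2H\,\nabla^2H\lesssim\varepsilon .$$
By Plancherel's theorem, $\int|\zeta|^2K(\zeta)^2\,d\zeta\lesssim\varepsilon$.

Now consider (10) on the shell $T\le|\zeta|\le2T$. All the $b(\zeta,x_i)$ are nonnegative, so the sum in (10) has squared $L^2$ norm $\gtrsim T^{-3}\sum_i p_i^2\ge T^{-3}/N$. The squared norm of $A$ is $O(T^{-n-2})$.

Take $T^{n-1}=C'N$ with $C'$ large. Then the integral of $K^2$ over the shell is $\gtrsim T^{-3}/N$. Hence $\varepsilon\gtrsim1/(TN)\asymp N^{-n/(n-1)}$. ∎

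## VII. Dimension Three and Werner States

For $n=3$ we use planar lattices and a single scale. The correction is now a sum of mean-preserving spreads. These move a convex functional in a known direction at quadratic cost, a device also used in channel upgrading [12].

**Theorem 11.** *We have $\varepsilon^{-2/3}\lesssim N_3(\varepsilon)\le\varepsilon^{-7/10}L^{O(1)}$.*

*Proof.* The lower bound is part of Theorem 8. For the upper bound, put
$$w=\varepsilon^{1/4},\qquad m=L/w,\qquad s=(w/L)^{2/5},\qquad t_l=2^lw.$$
Let $q$ be the first index with $t_q\ge L$, so that $q\lesssim L$. Write points of $\mathbb R^3$ as $(z',t)$ and directions as $u=(u',u_3)$.

*Step 1: slicing.* Let $\gamma^{\rm res}$ be the restriction of the three-dimensional $\gamma$ to $\{|t|<w\}\cup\{|t|\ge t_q\}$. Its first moment is $O(w)$. For $t>0$,
$$|\langle z',u'\rangle+tu_3|=\frac t{t_l}\,\Big|\Big\langle\frac{t_l}tz',u'\Big\rangle+t_lu_3\Big| .$$
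So, by symmetry, the part of $\gamma$ with $t_l\le|t|<t_{l+1}$ has the same function $h$ as a measure on the plane $t=t_l$. That measure is a mixture, of total mass at most $2$, of planar Gaussians $\gamma_v$ with $1/2\le v\le1$.

Write $\gamma_v=\gamma_{v'}*\gamma_s$, and replace $\gamma_{v'}$ by its discretization on $(s/L)\mathbb Z^2$. Lemma 3(b),(d) applies with lattice parameter $v'L/s$ and smoothing $s/v'$, so $h$ changes negligibly. On the plane $t=t_l$ we now have the measure
$$\sum_{y\in(s/L)\mathbb Z^2}a_{l,y}\,(y+\gamma_s),\qquad 0\le a_{l,y}\lesssim(s/L)^2e^{-|y|^2/2}.$$

*Step 2: lattices.* Replace each $y+\gamma_s$ by $y+s\lambda_{m,\tau_{l,y}}$, with independent uniform shifts. With $\hat u=u'/|u'|$, the resulting change in $h$ is
$$X(u)=s|u'|\sum_{l,y}a_{l,y}\,\Phi_{m,0}\Big(\tau_{l,y},\ \hat u,\ \frac{\langle y,u'\rangle+t_lu_3}{s|u'|}\Big).$$
Terms whose last argument exceeds $L$ in absolute value have a negligible sum.

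For each $l$, the remaining $y$ lie in a strip of width $2sL$. Their total weight is $O(sL)$, so the sum of their squared weights, over all $l$, is $O(s^3)$. By (2) and Lemma 3(b), we can fix the shifts so that, for all $u\in\mathcal U$,
$$|X(u)|\lesssim Ls^{5/2}\,\Psi_{m,0}(\hat u)+\mathrm{negl}=w\,\Psi_{m,0}(\hat u)+\mathrm{negl}.$$

For $k\in\mathbb Z^2\setminus\{0\}$, let $v_k$ be a unit vector in the plane $t=0$ orthogonal to $k$. Then $|\langle v_k,u\rangle|\le\operatorname{dist}(k,\mathbb R\hat u)$. Lemma 3(f) now gives
$$|X(u)|\lesssim\varepsilon+\frac{w^3}{L^2}\sum_{0<|k|\le m}|k|^{-2}\,\mathbf 1\{|\langle v_k,u\rangle|\le w\}. \tag{12}$$

Discard the centers $y$, and the points of $\lambda_{m,\tau}$, of norm larger than $L$. This costs a negligible amount and leaves $(m/s)^2L^{O(1)}=\varepsilon^{-7/10}L^{O(1)}$ atoms.

*Step 3: correction.* Let $U$ be uniform on $B$, and let $T$ be independent of $U$ and uniform on $[1,2]$. Define
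$$\Sigma_k=\operatorname{Law}(Tv_k+2wU)-\operatorname{Law}(Tv_k+wU).$$
If $Y$ denotes a coordinate of $U$, then $h[\Sigma_k](u)=\mathbb E\,\psi(T\langle v_k,u\rangle)$, where
$$\psi(b)=\mathbb E\max\{|b|,2w|Y|\}-\mathbb E\max\{|b|,w|Y|\}.$$
We have $0\le\psi\le w$. Moreover, $\psi(b)=0$ for $|b|\ge2w$, and $\psi(b)\gtrsim w$ for $|b|\le3w/2$. Consequently, $h[\Sigma_k]$ is nonnegative, has mean $O(w^2)$, and is $\gtrsim w$ when $|\langle v_k,u\rangle|\le w$.

For $0<|k|\le m$, set $c_k=C_1w^2L^{-2}|k|^{-2}$, and let $P=\sum_kc_kh[\Sigma_k]$. Since $\sum_k|k|^{-2}\lesssim L$, we have $\sum_kc_k\lesssim w^2/L$. Hence $\int P\,d\sigma\lesssim\varepsilon$. If $C_1$ is large enough, (12) gives $|X|\le P+O(\varepsilon)$ on $\mathcal U$.

The law of $Tv_k+wU$ has density $O(w^{-2})$ and is supported in $\{|t|\le w\}\cap3B$. The negative part of $\sum_kc_k\Sigma_k$ therefore has density $O(1/L)$ on this set, and vanishes elsewhere. So the measure
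$$R=\gamma^{\rm res}+\sum_kc_k\Sigma_k$$
is positive, with first moment $O(w)$. By Theorem 1, we can replace it by $\lceil\varepsilon^{-7/10}\rceil$ atoms, with error $O(w\,\varepsilon^{7/8})=O(\varepsilon)$.

Let $\nu$ consist of these atoms and those from Step 2. Then $h[\nu]=h[\gamma]+X+P+O(\varepsilon)$, and Lemma 2 completes the proof. ∎

The two-qubit Werner state of visibility $v$ is the mixture of the singlet, with weight $v$, and the maximally mixed state. Following [8], let $\Gamma(v)$ be the least number of hidden states in a local hidden state model for all projective measurements on one qubit.

Explicitly, such a model consists of probabilities $p_i$, Bloch vectors $s_i\in B$, and mean responses $c_i(u)\in[-1,1]$. For all $u\in S$, they satisfy
$$\sum_ip_is_i=0,\qquad\sum_ip_ic_i(u)=0,\qquad\sum_ip_ic_i(u)s_i=-vu .$$

**Corollary 12.** *As $v$ increases to $1/2$,*
$$(\tfrac12-v)^{-2/3}\lesssim\Gamma(v)\le(\tfrac12-v)^{-7/10-o(1)}.$$

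*Proof.* We recall the reduction of [8]. Put $\varepsilon=1/(2v)-1$, and note that $\int|\langle z,u\rangle|\,d\sigma(u)=|z|/2$ in $\mathbb R^3$.

Given a model, the zonotope with generators $p_is_i/v$ contains $B$. Its support function has mean at most $1/(2v)$. Thus $N_3(\varepsilon)\le\Gamma(v)$.

Conversely, take a zonotope attaining $N_3(\varepsilon)$, with generators $z_i$, and let $A=\sum_i|z_i|\le1/v$. Use the Bloch vectors $\pm z_i/|z_i|$, each with probability $|z_i|/(2A)$. Since $-vAu\in B$, we can write $-vAu=\sum_ic_iz_i$ with $|c_i|\le1$. The responses $\pm c_i$ then give a model. Thus $\Gamma(v)\le2N_3(\varepsilon)$. Now apply Theorem 11. ∎

The lower bound also applies to models that are required to reproduce all POVMs.

## Appendix: Proof of Lemma 3

Let $\omega=\lambda_{m,\tau}-\gamma$. Poisson summation gives
$$\hat\omega(\xi)=\int e^{i\langle z,\xi\rangle}\,d\omega(z)=\sum_{k\ne0}e^{2\pi i\langle k,\tau\rangle}e^{-|\xi-2\pi mk|^2/2}. \tag{13}$$
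Since $m\ge L$, this function and its first two derivatives are negligible on $\{|\xi|\le m\}$. In particular, the total mass and the mean of $\omega$ are negligible.

**(a)** The mass estimate was just noted. The other assertions follow from the definition and from Gaussian tail bounds.

**(b) and (c).** By (9),
$$\Phi_{m,\rho}(\tau,u,b)=\frac1\pi\int_{\mathbb R}\Big(\hat\omega(0)-e^{-\rho^2t^2/2}\operatorname{Re}\big(e^{itb}\hat\omega(tu)\big)\Big)\frac{dt}{t^2}.$$
Suppose $|b|\le L$. The expression in parentheses is even in $t$ and vanishes at $0$. Its second derivative is negligible on $[-1,1]$, so this interval contributes a negligible amount.

On $\{|t|\ge1\}$, the term $\hat\omega(0)$ contributes a negligible amount. By (13), the other term contributes at most $\Psi_{m,\rho}(u)$ in absolute value. It contributes exactly $-\Psi_{m,\rho}(u)$ when $\tau=0$ and $b=0$.

Now suppose $|b|>L$. The function $y\mapsto|b+y|$ agrees with the affine function $|b|+\operatorname{sgn}(b)\,y$ on $[-L,L]$, and differs from it by at most $2|y|$ elsewhere. The affine part contributes $|b|\cdot\mathrm{negl}$. The remainder is negligible by Gaussian tail bounds.

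**(d)** The sum over $k$ in the definition of $\Psi$ is bounded uniformly, so $\Psi\lesssim1$. In polar coordinates, the mean of $\Psi$ is at most a constant times
$$\sum_{k\ne0}\int_{|\xi|\ge1}e^{-|\xi-2\pi mk|^2/2}\,|\xi|^{-p-1}\,d\xi\lesssim\sum_{k\ne0}(m|k|)^{-p-1}\lesssim m^{-p-1}.$$
Suppose $m\rho\ge L$. For $|t|\le m$, the sum over $k$ is negligible. For $|t|>m$, we have $e^{-\rho^2t^2/2}\le e^{-L^2/2}$.

**(e)** With $\rho'=\rho/\sqrt{1+\rho^2}$, completing the square gives
$$\gamma(x)\,\gamma_\rho(z-x)=\gamma_{\sqrt{1+\rho^2}}(z)\;\gamma_{\rho'}\Big(x-\frac z{1+\rho^2}\Big).$$
The first factor is at most $2^p\gamma_2(z)$. Multiplying the second factor by $m^{-p}$ and summing over the lattice gives $O(1+(m\rho)^{-p})$.

**(f)** Put $d_k=\operatorname{dist}(k,\mathbb Ru)$. In the $k$th term of $\Psi_{m,0}$, the range $|t|\le m|k|$ contributes $O(e^{-12m^2|k|^2})$. The range $|t|>m|k|$ contributes $O\big((m|k|)^{-2}e^{-2\pi^2m^2d_k^2}\big)$.

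Counting lattice points in strips of unit width gives
$$\sum_{|k|\ge T}|k|^{-2}e^{-d_k^2}\lesssim1/T\qquad(T\ge1).$$
So the terms with $|k|>m$ add up to $O(m^{-3})$, and those with $d_k>L/m$ add up to a negligible amount. The remaining terms are the ones displayed in (f). ∎

## References

[1] U. Betke and P. McMullen, "Estimating the sizes of convex bodies from projections," *J. London Math. Soc.*, vol. 27, 1983.

[2] J. Bourgain, J. Lindenstrauss and V. Milman, "Approximation of zonoids by zonotopes," *Acta Math.*, vol. 162, 1989.

[3] J. Bourgain and J. Lindenstrauss, "Distribution of points on spheres and approximation by zonotopes," *Israel J. Math.*, vol. 64, 1988.

[4] J. Matoušek, "Improved upper bounds for approximation by zonotopes," *Acta Math.*, vol. 177, 1996.

[5] J. W. Siegel, "Optimal approximation of zonoids and uniform approximation by shallow neural networks," arXiv:2307.15285.

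[6] A. Joós and Z. Lángi, "Isoperimetric problems for zonotopes," *Mathematika*, 2023; arXiv:2206.03204.

[7] J. Bowles, F. Hirsch, M. T. Quintino and N. Brunner, "Local hidden variable models for entangled quantum states using finite shared randomness," *Phys. Rev. Lett.*, vol. 114, 2015; arXiv:1412.1416.

[8] Y. Zhang, J. Zhang and E. Chitambar, "Cost of simulating entanglement in steering scenarios," *Quantum*, 2025; arXiv:2302.09060.

[9] J. Beck and W. W. L. Chen, "Irregularities of point distribution relative to half-planes I," *Mathematika*, vol. 40, 1993.

[10] L. Brandolini, L. Colzani and G. Travaglini, "Average decay of Fourier transforms and integer points in polyhedra," *Ark. Mat.*, vol. 35, 1997.

[11] H. L. Montgomery, *Ten Lectures on the Interface Between Analytic Number Theory and Harmonic Analysis*. Amer. Math. Soc., 1994.

[12] O. Ordentlich and I. Tal, "An upgrading algorithm with optimal power law," arXiv:2004.00869.
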